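# Unique factorization of Cantor pseudogroups and automorphisms of Brin–Thompson-like groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott expressed $\operatorname{Out}(dV_n)$ in terms of the one-dimensional case. We show that this formula is an instance of a unique factorization theorem for minimal pseudogroups on the Cantor set. As a consequence, we express the outer automorphism group of any finite product of shifts of finite type, Röver–Nekrashevych systems and Stein systems in terms of its factors. We also compute the outer automorphism groups of all finite-dimensional twisted Brin–Thompson groups, and of a large class of infinite-dimensional ones.

## 1. Introduction

### Previous results

Bleak, Cameron, Maissel, Navas and Olukoya [BCMNO] described the automorphisms of the Higman–Thompson groups $G_{n,r}$ by transducers. Put $\mathcal O_n=\operatorname{Out}(G_{n,n-1})$. Olukoya's signature $\operatorname{sig}:\mathcal O_n\to(\mathbb Z/(n-1))^\times$ counts the cones in the image of a cone [O]. Using higher-dimensional transducers, Elliott [E] proved

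$$\operatorname{Out}(dV_n)\cong\Big\{(T_i)\in\mathcal O_n^d:\prod_i\operatorname{sig}(T_i)=1\Big\}\rtimes S_d. \tag{1}$$

In particular, $\operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d$.

Extending [BL, DM], Matui [M] determined when two products of groupoids of shifts of finite type are isomorphic. Bruce, Li and Takeishi [BLT] proved that the outer automorphism group associated with a single such shift is C\*-simple. Bruce and Takeishi [BT] realized every countable group as the outer automorphism group of a topological full group. They used specially chosen twisted infinite powers of one arithmetic groupoid, together with rigidity theorems for algebraic actions and cocycles.

### Definitions

Maps are composed from right to left, on the largest possible domain. A *pseudogroup* $\mathcal G$ on $X$ is a set of homeomorphisms between open subsets of $X$. It contains $\mathrm{id}_X$, is closed under composition and inversion, and contains every such homeomorphism that locally agrees with its elements. Equivalently, it is an effective étale groupoid, which need not be Hausdorff or second countable.

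Unless stated otherwise, **pseudogroups act on Cantor sets and are minimal**, meaning that all orbits are dense. The *full group* $F(\mathcal G)$ consists of the elements with domain and range $X$. The product $\mathcal G\times\mathcal H$ consists of the homeomorphisms that are locally of the form $g\times k$ with $g\in\mathcal G$ and $k\in\mathcal H$. We write $\mathcal V_n$ for the pseudogroup generated by the prefix replacements on $\{0,\dots,n-1\}^{\mathbb N}$, so that $dV_n=F(\mathcal V_n^d)$.

A *chart* from $\mathcal G$ to $\mathcal H$ is a homeomorphism $f$ between nonempty open sets such that $f\mathcal Gf^{-1}\subseteq\mathcal H$ and $f^{-1}\mathcal Hf\subseteq\mathcal G$. Write $f\sim f'$ if $f'\mathcal Gf^{-1}\subseteq\mathcal H$. A class of charts is a (Morita) *equivalence*. The self-equivalences of $\mathcal G$ form a group $\operatorname{Pic}(\mathcal G)$; see §2. We call $\mathcal G$ *prime* if it is not equivalent to a product of two pseudogroups on Cantor sets.

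We call $\mathcal G$ *anchored* if some point $p$, called an *anchor*, has the following two properties.

- **(P)** It is an isolated point of the common fixed set of finitely many elements of $\mathcal G$.
- **(D)** It has a dense orbit under the compositions of finitely many elements of $\mathcal G$ with clopen domains.

A point $p$ is an *attracting fixed point* if some $g\in\mathcal G$ with clopen domain $D$ satisfies $gD\subseteq D$ and $\bigcap_{n\ge0} g^nD=\{p\}$. Such a point satisfies (P).

### New results

**Theorem A (common refinement).** Let $\mathcal G_1,\dots,\mathcal G_m$ be anchored, and let $\alpha:\prod_{i=1}^m\mathcal G_i\to\prod_{j=1}^n\mathcal H_j$ be an equivalence. Then there are minimal pseudogroups $\mathcal K_{ij}$, each on a Cantor set or a point, and equivalences
$$\beta_i:\mathcal G_i\to\prod_j\mathcal K_{ij},\qquad \gamma_j:\prod_i\mathcal K_{ij}\to\mathcal H_j,$$
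such that $\alpha=(\prod_j\gamma_j)\circ(\prod_i\beta_i)$ after regrouping the factors.

If all $\mathcal G_i$ and $\mathcal H_j$ are prime, then $m=n$, and $\alpha$ is given by a unique permutation $\sigma$ and unique equivalences $\mathcal G_i\to\mathcal H_{\sigma(i)}$.

**Theorem B.** Let $\mathcal G=\mathcal G_1\times\dots\times\mathcal G_d$ be a product of anchored primes. Let $\mathcal P_1,\dots,\mathcal P_k$ represent the equivalence classes of the factors, with multiplicities $d_1,\dots,d_k$. Then
$$\operatorname{Pic}(\mathcal G)\cong\prod_{l=1}^k\operatorname{Pic}(\mathcal P_l)\wr S_{d_l}.$$
For every nonempty clopen set $U$, the group $\operatorname{Out}(F(\mathcal G|_U))$ is the stabilizer in this group of the equidecomposability type of $U$. If every factor has an attracting fixed point, it is the stabilizer of $[U]\in H_0(\mathcal G_1)\otimes\dots\otimes H_0(\mathcal G_d)$.

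**Corollary C.** Theorem B, including its last assertion, applies to every finite product of the following, in any combination: pseudogroups of infinite irreducible shifts of finite type, of Röver–Nekrashevych groups, and of countable Stein groups. In particular:

1. Let $n_1,\dots,n_d\ge2$ and $e=\gcd_i(n_i-1)$. Let $V_{\mathbf n,r}$ be the full group of $\prod_i\mathcal V_{n_i}$ restricted to $r$ disjoint products of cones. Then
$$\operatorname{Out}(V_{\mathbf n,r})\cong\Big\{(T_i)\in\prod_i\mathcal O_{n_i}: r\prod_i\operatorname{sig}(T_i)\equiv r \pmod e\Big\}\rtimes\{\sigma\in S_d:n_{\sigma(i)}=n_i\ \forall i\}.$$
2. Let $K$ be any self-similar group on the binary tree, and let $dV(K)$ be the full group of the $d$-th power of the pseudogroup generated by $\mathcal V_2$ and $K$. Then
$$\operatorname{Out}(dV(K))\cong\operatorname{Out}(V(K))\wr S_d.$$

Elliott's formula (1) is the case $n_1=\dots=n_d$, $r=1$ of the first item. The second item covers the higher-dimensional versions of the groups of Röver and Neretin. Like (1), these formulas reduce the problem to the individual factors. We do not compute $\operatorname{Pic}$ of a general prime.

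Our last result concerns the twisted Brin–Thompson groups $SV_G$ of Belk and Zaremsky [BZ], where $G\le\operatorname{Sym}(S)$. A subset $E$ of a $G$-set is *commensurated* if $E\triangle gE$ is finite for all $g\in G$. The group $G$ has *property FW* if every commensurated subset of every $G$-set differs from an invariant subset by a finite set. Finite groups and Kazhdan groups have FW [Co].

**Theorem D.** Let $G\le\operatorname{Sym}(S)$ be finitely generated with finitely many orbits. Let $S_\infty$ be the union of its infinite orbits, and let $N$ be its normalizer in $\operatorname{Sym}(S)$.

**(a)** Suppose that $G$ has FW and that no stabilizer $G_t$, $t\in S$, has a finite orbit in $S_\infty\setminus\{t\}$. Then
$$\operatorname{Out}(SV_G)\cong\Big(\prod_{O\text{ finite}}\operatorname{Out}(V)\times\prod_{O\text{ infinite}}\operatorname{Aut}(V)\Big)\rtimes N/G,$$
where $O$ runs over the $G$-orbits and $N/G$ permutes the factors.

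**(b)** Suppose that $G$ acts freely, or that it commensurates only finitely many subsets of $S$ up to finite differences (as it does under FW). Let $H\le\operatorname{Sym}(T)$ be finitely generated with finitely many orbits. Then $SV_G\cong TV_H$ if and only if some bijection $S\to T$ conjugates $G$ to $H$.

All the hypotheses hold when $S$ is finite. The case $G=1$ of (a) is again Elliott's formula for $dV$.

## 2. Equivalences and outer automorphisms

This section collects standard facts in the form we need.

**Lemma 2.1.** Let $f,f'$ be charts from $\mathcal G$ to $\mathcal H$. If $f'g_0f^{-1}$ is a nonempty element of $\mathcal H$ for some $g_0\in\mathcal G$, then $f\sim f'$.

*Proof.* Let $g\in\mathcal G$ and $x\in\operatorname{dom}f$, with $gx\in\operatorname{dom}f'$. By minimality, choose $a\in\mathcal G$ with $ax\in\operatorname{dom}f\cap\operatorname{dom}(f'g_0)$. Near $f(x)$ we have
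$$f'gf^{-1}=(f'ga^{-1}g_0^{-1}f'^{-1})(f'g_0f^{-1})(faf^{-1}),$$
and all three factors lie in $\mathcal H$. ∎

It follows from the lemma and minimality that $\sim$ is an equivalence relation compatible with inversion. The class of a chart is unchanged by restriction, or by composition with elements of $\mathcal G$ and $\mathcal H$, provided the result is nonempty. Hence every class contains a chart defined at any prescribed point.

We compose classes by $[f_2][f_1]=[f_2f_1]$, using representatives whose composite is nonempty. This is well defined by the definition of $\sim$. The identity of $\operatorname{Pic}(\mathcal G)$ consists of the nonempty elements of $\mathcal G$.

Let $\alpha:\mathcal G\to\mathcal H$ be an equivalence between pseudogroups on $X$ and $Y$. Partition $X$ into finitely many clopen domains of charts in $\alpha$. The union of these charts is a continuous map $h:X\to Y$, which we call a *global representative* of $\alpha$. It has the following property:

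$$\text{for } g\in\mathcal G \text{ and } x\in\operatorname{dom}g,\text{ there is }k\in\mathcal H\text{ with }hg=kh\text{ near }x. \tag{2}$$

Two finite families of clopen sets have the same *type* if they can be cut into finitely many clopen pieces that are matched by elements of $\mathcal G$. Types form a commutative monoid. The group $H_0(\mathcal G)$ is $C(X,\mathbb Z)$ modulo the relations $1_W=1_{gW}$, for $g\in\mathcal G$ and clopen $W\subseteq\operatorname{dom}g$.

An equivalence acts on types and on $H_0$: cut a set into small pieces and apply charts in the class. Since $C(X\times Y,\mathbb Z)=C(X,\mathbb Z)\otimes C(Y,\mathbb Z)$, we have
$$H_0(\mathcal G\times\mathcal H)=H_0(\mathcal G)\otimes H_0(\mathcal H),$$
compatibly with products of equivalences.

We use **Rubin's theorem** [R]. Call a group of homeomorphisms of a Cantor set *locally dense* if, for every open $W$ and $x\in W$, the orbit of $x$ under the elements supported in $W$ is somewhere dense. The theorem says that every isomorphism between two locally dense groups is conjugation by a unique homeomorphism.

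**Lemma 2.2.** For nonempty clopen $U$, the group $\operatorname{Out}(F(\mathcal G|_U))$ is the stabilizer in $\operatorname{Pic}(\mathcal G)$ of the type of $U$.

*Proof.* A germ of $\mathcal G|_U$ that moves its base point extends to an involution exchanging two arbitrarily small clopen sets and fixing everything else. Any other germ is a product of two such germs. So the full group is locally dense and determines $\mathcal G|_U$. By Rubin's theorem, its automorphism group is the group of charts $U\to U$.

Such a chart is trivial in $\operatorname{Pic}(\mathcal G)$ exactly when it lies in the full group. Its class fixes the type of $U$.

Conversely, suppose that $\alpha$ fixes this type. Partition $U$ into clopen domains of charts in $\alpha$. After subdividing and composing with elements of $\mathcal G$, their images also partition $U$. Their union is a chart $U\to U$ in the class $\alpha$. ∎

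The next proof follows Cuntz's argument for $K_0$ [Cu].

**Lemma 2.3.** If $\mathcal G$ has an attracting fixed point, then the nonzero types inject into $H_0(\mathcal G)$.

*Proof.* Let $g:D\to D$ attract to $p$, and put $W=D\setminus gD$. The sets $g^nW$ are nonempty, clopen and disjoint, and they converge to $p$.

Let $a,b$ be nonzero types. By minimality and compactness, $a$ is a summand of some multiple of $[W]$. Also $b$ contains a copy of a neighbourhood of $p$, so every multiple of $[W]$ is a summand of $b$. Hence $b=a+c$ for some nonzero $c$.

The nonzero types therefore form a group. Let $z$ be its neutral element. The function $U\mapsto[U]+z$ is additive and invariant, so it factors through $H_0(\mathcal G)$. This gives a left inverse to the map in the statement. ∎

## 3. Proof of Theorem A

The statement is a dynamical analogue of the strict refinement property of Chang, Jónsson and Tarski [CJT].

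Let $\mathcal G_i$ act on $X_i$, with anchor $p_i$, and let $\mathcal H_j$ act on $Y_j$. Put $\mathcal G=\prod\mathcal G_i$ and $p=(p_i)$. Fix metrics on the $X_i$, and use maximum metrics on products. A tuple of anchors is an anchor of the product, as one sees by letting the elements in (P) and (D) act on one coordinate at a time.

Let $h=(h_1,\dots,h_n)$ be a global representative of $\alpha$. Near $p$ it equals a chart $f$. For $u\in X_i$, let $\iota_i(u)$ be the point $p$ with its $i$-th coordinate replaced by $u$. Put $a_{ij}=h_j\circ\iota_i$.

**Step 1.** *The point $p_i$ has arbitrarily small clopen neighbourhoods $U_i$ that $(a_{ij})_j$ maps homeomorphically onto a product $\prod_jZ_{ij}$, with $Z_{ij}\subseteq Y_j$.*

By (P) for the other factors, the axis $\iota_i(X_i)$ coincides near $p$ with the common fixed set of finitely many elements of $\mathcal G$. Near $f(p)$, their conjugates by $f$ are product maps. The common fixed set of product maps is a product set.

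Thus $f(\iota_i(X_i))\cap B$ is a product set for every sufficiently small clopen neighbourhood $B=\prod B_j$ of $f(p)$. Take $U_i=\iota_i^{-1}f^{-1}(B)$.

**Step 2.** *There is $\delta>0$ with the following property. Suppose that $u,u'\in X_i$ are at distance less than $\delta$ and that $a_{ij}(u)=a_{ij}(u')$. Then $h_j(u,z)=h_j(u',z)$ for every $z\in\prod_{l\ne i}X_l$.*

Let $\Sigma$ be a finite set witnessing (D) for the anchor $p'=(p_l)_{l\ne i}$. For $\sigma\in\Sigma$, property (2) gives an open cover of the compact set $X_i\times\operatorname{dom}\sigma$ such that, on each member,
$$h\circ(\mathrm{id}\times\sigma)=(k_1\times\dots\times k_n)\circ h$$
for some $k_j\in\mathcal H_j$. Let $\delta$ be a common Lebesgue number of these covers, over all $i$ and $\sigma$.

Consider the closed set $E=\{z:h_j(u,z)=h_j(u',z)\}$, which contains $p'$. If $z\in E\cap\operatorname{dom}\sigma$, then $(u,z)$ and $(u',z)$ lie in one member of the cover. Therefore
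$$h_j(u,\sigma z)=k_jh_j(u,z)=k_jh_j(u',z)=h_j(u',\sigma z).$$
So $E$ contains the dense orbit of $p'$, and hence is the whole space.

**Step 3: the spaces split.** Choose the $U_i$ of diameter less than $\delta$, with $U=\prod U_i\subseteq\operatorname{dom}f$. Use Step 1 to identify $U$ with the space of matrices $\prod_{i,j}Z_{ij}$, whose $i$-th row ranges over $U_i$.

Changing one row at a time and applying Step 2, we see that $h_j|_U$ depends only on the $j$-th column. Thus $h|_U=\prod_j\varphi_j$ for continuous maps $\varphi_j:\prod_iZ_{ij}\to Y_j$. Since $h|_U$ is a homeomorphism onto a clopen set, so is each $\varphi_j$.

**Step 4: the pseudogroups split.** The pseudogroup $\mathcal Q=\mathcal G|_U$ is the product of the pseudogroups $\mathcal G_i|_{U_i}$ acting on the rows. It is also the product of the pseudogroups $\varphi_j^{-1}\mathcal H_j\varphi_j$ acting on the columns.

On a small product neighbourhood, the $(i,j)$ component of an element of $\mathcal Q$ therefore depends only on row $i$, and also only on column $j$. So it depends only on the $(i,j)$ entry. The element is thus locally a product $\prod_{i,j}\kappa_{ij}$.

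In a product of pseudogroups, any component of a germ may be replaced by the identity germ at any point. Do this first for all rows except row $i$, and then for all columns except column $j$. It follows that $\kappa_{ij}\times\mathrm{id}\in\mathcal Q$.

Define $\mathcal K_{ij}=\{\kappa:\kappa\times\mathrm{id}\in\mathcal Q\}$, a pseudogroup on $Z_{ij}$. We have shown that $\mathcal Q=\prod_{i,j}\mathcal K_{ij}$. Taking the elements that act on a single row or a single column gives
$$\mathcal G_i|_{U_i}=\prod_j\mathcal K_{ij},\qquad \varphi_j^{-1}\mathcal H_j\varphi_j=\prod_i\mathcal K_{ij}.$$

Each $\mathcal K_{ij}$ is minimal because $\mathcal Q$ is. So the compact set $Z_{ij}$ is either finite or a Cantor set. Restrict each finite one to a point. The charts $(a_{ij})_j$ and $\varphi_j$ now represent the required $\beta_i$ and $\gamma_j$.

**The prime case.** If all the factors are prime, then each row and each column contains exactly one Cantor set. This gives $m=n$, the permutation, and the equivalences.

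For uniqueness, compose one such description with the inverse of another. We obtain a chart $x\mapsto(f_i(x_{\tau(i)}))_i$ in the identity class, so it belongs to $\prod\mathcal G_i$. Its $i$-th coordinate then locally depends only on $x_i$. This forces $\tau=1$ and $f_i\in\mathcal G_i$. ∎

**Remark.** Condition (P) cannot be omitted. The pseudogroup of integer translations of the $2$-adic integers is minimal and satisfies (D). Its square has the automorphism $(x,y)\mapsto(x+y,y)$. This map sends no open piece of a vertical line to a product set, so it does not come from a common refinement.

Prime factorizations also exist under a mild condition.

**Proposition 3.1.** Suppose that the group of germs fixing some anchor of $\mathcal G$ is finitely generated abelian. Then $\mathcal G$ is equivalent to a finite product of anchored primes, which are unique up to order and equivalence.

*Proof.* We first check that a global representative $h:X\to Y$ of an equivalence sends an anchor $p$ to an anchor. Condition (P) is local. By (2) and compactness, finitely many elements with clopen domains give $h(p)$ an orbit whose closure contains the open set $h(X)$. Finitely many more carry clopen subsets of $h(X)$ onto a cover of $Y$. This proves (D).

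Next, the coordinates of an anchor of a product are anchors. To see this, cut the elements in (P) and (D) into product maps and take their components.

The germ group at an anchor is nontrivial by (P), and the germ group of a product is the direct product of the germ groups. So the number of factors in a factorization of $\mathcal G$ is bounded. A longest factorization consists of anchored primes, and Theorem A gives uniqueness. ∎

## 4. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* The pseudogroup $\mathcal G$ is equivalent to $\prod_l\mathcal P_l^{d_l}$. Products of self-equivalences and permutations of equal factors define a homomorphism
$$\prod_l\operatorname{Pic}(\mathcal P_l)\wr S_{d_l}\to\operatorname{Pic}\Big(\prod_l\mathcal P_l^{d_l}\Big).$$
It is bijective by the prime case of Theorem A. The remaining assertions follow from Lemmas 2.2 and 2.3, since a tuple of attracting fixed points is an attracting fixed point of the product. ∎

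**Lemma 4.1.** Suppose that $\mathcal G$ has an attracting fixed point. Suppose also that, for some compatible metric, each element of $\mathcal G$ is an isometry near every non-isolated point of its fixed set. Then $\mathcal G$ is prime.

*Proof.* Let $g$ attract to $p$. If $\mathcal G$ is not prime, then a chart at $p$ identifies it locally with a product. Write $p=(p_1,p_2)$ and $g=g_1\times g_2$ near $p$.

The point $p$ is a non-isolated fixed point of $g_1\times\mathrm{id}$, so this map is an isometry near $p$. But it agrees with $g$ on the points $(x,p_2)$ near $p$. The forward orbits of these points stay near $p$ and converge to $p$. For $x\neq p_1$ this is a contradiction. ∎

*Proof of Corollary C.* We check that each listed pseudogroup is prime and has an anchor that is an attracting fixed point.

*Shifts of finite type.* Take a finite strongly connected graph that is not a cycle. Its pseudogroup acts on infinite paths, and is generated by the maps that prepend an edge. It is minimal. A periodic path is an attracting fixed point, and its orbit under these generators is dense.

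The generators are similarities for the metric $2^{-(\text{length of common prefix})}$. A similarity with two fixed points is an isometry. By Lemma 4.1, every pseudogroup of local similarities containing this one is anchored and prime.

*Röver–Nekrashevych groups.* These pseudogroups are generated by $\mathcal V_n$ and a group of automorphisms of the rooted tree. They consist of local similarities, so they are covered by the previous case.

*Stein groups* [St]. Let $\Lambda\le\mathbb R_{>0}$ be nontrivial, let $A\le\mathbb R$ be countable and $\Lambda$-invariant, and let $0<\ell\in A$. The maps $x\mapsto\lambda x+a$, with $\lambda\in\Lambda$ and $a\in A$, generate a minimal pseudogroup on the Cantor set obtained by doubling the points of $A\cap(0,\ell)$ in $[0,\ell]$.

The point $0$ is attracting. For a fixed $\lambda<1$ in $\Lambda$, finitely many maps $x\mapsto\lambda x+a$ send $[0,\ell]$ to subintervals that cover it, and these witness (D). Every element is the identity near its non-isolated fixed points, so Lemma 4.1 applies.

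*The formulas.* The group $H_0(\mathcal V_n)=\mathbb Z/(n-1)$ is generated by the common class of all cones. A union of $n-1$ disjoint cones has class $0$, so Lemmas 2.2 and 2.3 give $\operatorname{Pic}(\mathcal V_n)=\mathcal O_n$. This group acts on $H_0$ as multiplication by $\operatorname{sig}$.

The $\mathcal V_n$ are pairwise inequivalent, since their groups $H_0$ differ. We have $\bigotimes_i\mathbb Z/(n_i-1)=\mathbb Z/e$. Permutations of equal factors act trivially on this group, and $r$ disjoint products of cones have class $r$. This proves the first formula.

In the second formula, $H_0$ of each factor is a quotient of $H_0(\mathcal V_2)=0$. So $\operatorname{Out}=\operatorname{Pic}$ both for the factor and for its powers. ∎

## 5. Isomorphisms of twisted Brin–Thompson groups

Put $C=\{0,1\}^{\mathbb N}$ and $\mathcal V=\mathcal V_2$. "Almost all" means all but finitely many.

A prefix replacement $u\xi\mapsto u'\xi$ with $u\ne u'$ has at most one fixed point. If $\xi$ is eventually periodic, the germs of $\mathcal V$ fixing $\xi$ form an infinite cyclic group with an attracting generator. Otherwise this group is trivial.

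A *brick* in $C^S$ is a product of cones, almost all equal to $C$. A *basic map* with *twist* $g\in G$ is a map between bricks of the form
$$b(x)_{gs}=b_s(x_s),$$
where the $b_s$ are prefix replacements, almost all equal to $\mathrm{id}_C$. Inverses and nonempty composites of basic maps are basic. A germ of $b$ determines $g$ and the germs of the $b_s$. The locally basic maps form a minimal pseudogroup, whose full group is $SV_G$. Let $\mathbf 0$ be the point all of whose coordinates are $0^\infty$.

Throughout this section, $G\le\operatorname{Sym}(S)$ and $H\le\operatorname{Sym}(T)$ are finitely generated with finitely many orbits, and $h:C^S\to C^T$ is a homeomorphism conjugating one pseudogroup onto the other. By Rubin's theorem, every isomorphism $SV_G\to TV_H$ comes from such an $h$.

An *$s$-line* is obtained by fixing all coordinates except $s$. An *$s$-segment of level $M$* is obtained by also fixing the first $M$ digits of coordinate $s$.

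A basic map $b$ is *tame* on $I\subseteq\operatorname{dom}b$ if $hb=b'h$ on a neighbourhood of $I$, for a single basic map $b'$. If $b$ is tame on $I$ and $c$ is tame on $bI$, then $cb$ is tame on $I$.

**Lemma 5.1.** There is $M_0$ such that, for every $s$ and every $s$-segment $I$ of level at least $M_0$, the following maps are tame on $I$: all elements of $G$, and all untwisted basic maps $b$ with $b_s=\mathrm{id}_C$ and $I\subseteq\operatorname{dom}b$.

*Proof.* Let $\Sigma$ consist of a finite symmetric generating set of $G$, together with the maps $\xi\mapsto0\xi$, $\xi\mapsto1\xi$ and their inverses, each applied in a single coordinate from a finite set of orbit representatives.

By compactness, the domain of each $\sigma\in\Sigma$ is a finite union of bricks on which $\sigma$ is tame. Let $M_0$ bound the lengths of the words defining these bricks. A segment of level at least $M_0$ that meets one of these bricks lies inside it. So $\sigma$ is tame on every such segment in its domain.

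Elements of $G$ permute the segments of each level, so they are tame on $I$. The map $b$ is a composite of $G$-conjugates of elements of $\Sigma$, each acting in one coordinate other than $s$. Each of these sends the $s$-segments in its domain to $s$-segments of the same level. Hence $b$ is tame on $I$ too. ∎

Let $P(x)$ be the set of coordinates at which $x$ is eventually periodic. For $s\in P(x)$, let $a_s$ be the germ at $x$ that acts by the attracting generator in coordinate $s$ alone. The next proof detects these germs by convergence of iterates; a criterion of this kind is also used in [BT].

**Lemma 5.2.** For each $x$ there is a bijection $\rho:P(x)\to P(hx)$ such that $h$ conjugates a positive power of $a_s$ to a positive power of $a_{\rho(s)}$.

*Proof.* The untwisted germs fixing $x$ form a free abelian group $A_x$ with basis $(a_s)$. Let $A_x^+$ be the monoid generated by this basis.

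Call a germ fixing $x$ *stable* if, for every representative $b$, there is a neighbourhood of $x$ on which all the iterates $b^n$, $n\ge0$, are defined and converge pointwise. Stability is preserved by topological conjugacy and by taking positive powers. An element of $A_x$ is stable exactly when it lies in $A_x^+$.

We claim that the twist $g$ of a stable germ has finite support. Choose a basic representative $b$, and a brick $W\ni x$ on which its iterates converge. Let $E$ be the finite set of coordinates $s$ at which $W$ is constrained or $b_s\ne\mathrm{id}_C$.

Suppose that $g$ has infinite support. Then there is $t$ with $gt\ne t$ and $g^{-n}t\notin E$ for all $n\ge0$: take $t$ in a nontrivial finite cycle missing $E$, or far enough back along an infinite cycle. For $z\in W$ we have $(b^nz)_t=z_{g^{-n}t}$. We can choose $z\in W$ so that this sequence does not converge, a contradiction.

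So every stable germ has a positive power that is untwisted. Conjugation by $h$ therefore sends a positive power of each element of $A_x^+$ into $A_{hx}^+$, and the same holds for $h^{-1}$. It thus induces an isomorphism $A_x\otimes\mathbb Q\to A_{hx}\otimes\mathbb Q$ that matches the positive cones, and hence their extreme rays. ∎

**Lemma 5.3.** There is $M$ such that $h$ and $h^{-1}$ map every segment of level $M$ into a line.

*Proof.* Choose $M_0$ as in Lemma 5.1 for both $h$ and $h^{-1}$. We first prove the following.

(∗) *If $I$ is the $s$-segment of level $M_0$ through $x$, and $t\in P(x)\setminus\{s\}$, then coordinate $\rho(t)$ is constant on $h(I)$.*

Represent the power of $a_t$ given by Lemma 5.2 by a basic map $b$ acting only in coordinate $t$. This map fixes $I$ pointwise and is tame on $I$. The corresponding map $b'$ therefore fixes $h(I)$ pointwise. Its germ at $hx$ is a positive power of $a_{\rho(t)}$, so $b'$ is untwisted and $b'_{\rho(t)}$ has only one fixed point. This proves (∗).

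Let $y=h(\mathbf 0)$, and note that $P(\mathbf 0)=S$. Suppose that $u\in T\setminus P(y)$. Applying (∗) to $h^{-1}$ shows that $h^{-1}$ is constant on a $u$-segment through $y$, which is impossible. So $P(y)=T$. Now (∗) shows that $h$ maps the $s$-segment $I_s$ of level $M_0$ through $\mathbf 0$ into a line.

Call a set *straight* if $h$ maps it into a line. If $b$ is tame on a straight set $I$, then $bI$ is straight.

Fix $s$. Every point of the $s$-line through $\mathbf 0$ is the image of a point of $I_s$ under a prefix replacement in coordinate $s$. Basic maps are tame near each point, so every point of this line has a straight neighbourhood in the line. By compactness, there is $M\ge M_0$ such that all level-$M$ segments of this line are straight.

By Lemma 5.1, the same holds for every $s$-line whose fixed coordinates contain only finitely many digits $1$ in total. These lines are dense among the $s$-lines. Straightness says that any two image points differ in at most one coordinate, so it passes to limits. Hence all $s$-segments of level $M$ are straight.

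Choose one $M$ for a finite set of orbit representatives $s$, and apply Lemma 5.1 to the elements of $G$. This proves the assertion for $h$. Enlarge $M$ so that it also works for $h^{-1}$. ∎

Fix this $M$. Let $\pi_x(s)\in T$ be the direction of the line containing the image of the level-$M$ $s$-segment through $x$. Put
$$k_s(x)=h(x)_{\pi_x(s)}.$$
A *cell* is a set $\prod_{s\in S}w_sC$ in which all the words $w_s$ have length $M$. Cells are not open when $S$ is infinite.

**Lemma 5.4.**

(a) Each $\pi_x:S\to T$ is a bijection. For fixed $s$ and $t$, the functions $x\mapsto\pi_x(s)$ and $x\mapsto\pi_x^{-1}(t)$ are locally constant. In particular, $k_s$ is continuous.

(b) On each cell, $\pi_x$ is constant and $k_s$ depends only on $x_s$.

(c) If $b,b'$ are basic maps with twists $g,g'$, and $hb=b'h$ near $x$, then
$$\pi_{bx}\,g=g'\pi_x,\qquad k_{gs}(bx)=b'_{\pi_x(s)}(k_s(x)).$$
Consequently, for each basic $b$ with twist $g$, the identity $k_{gs}\circ b=k_s$ holds on all of $\operatorname{dom}b$ for almost all $s$.

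(d) Each $k_s$ locally depends only on $x_s$.

*Proof.* (a) Define $\pi'$ from $h^{-1}$ in the same way. Changing coordinate $s$ of $x$ by a sufficiently small amount shows that $\pi'_{hx}\pi_x(s)=s$. By symmetry, $\pi'_{hx}=\pi_x^{-1}$.

Let $\theta$ flip digit $M+1$ of coordinate $s$. Then $\pi_x(s)=t$ exactly when $h(x)_t\ne h(\theta x)_t$, which is an open condition. The same argument applies to $\pi'$.

(b) Let $s\ne t$. Let $x^s$ and $x^t$ be obtained from $x$ by changing the indicated coordinate within the cell of $x$, and let $x^{st}$ be obtained by making both changes.

The points $h(x^s)$ and $h(x^t)$ differ in exactly the two coordinates $\pi_x(s)$ and $\pi_x(t)$. Only two points differ from each of them in just one coordinate: $h(x)$, and the fourth corner of the resulting rectangle. So $h(x^{st})$ is that fourth corner, and $\pi_{x^t}(s)=\pi_x(s)$. Also $\pi_{x^t}(t)=\pi_x(t)$ by definition.

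Thus changing coordinate $t$ within a cell changes neither $\pi_x$ nor any $k_s$ with $s\ne t$. Continuity extends this from finitely many changes to arbitrary ones.

(c) For the displayed identities, make a small change to $x_s$ and compare the two sides of $hb=b'h$.

By compactness, finitely many maps $b'$ suffice on $\operatorname{dom}b$. Their components equal $\mathrm{id}_C$ outside a finite set $E\subseteq T$. By (a) and compactness, $\bigcup_x\pi_x^{-1}(E)$ is finite. This gives the last assertion.

(d) For $i=0,1$, let $\sigma_i$ prepend the digit $i$ in coordinate $s$. By (a) and (c), we can cover $C^S$ by finitely many bricks on each of which
$$k_s\circ\sigma_i=v_i\circ k_s\qquad(i=0,1) \tag{3}$$
for some prefix replacements $v_0,v_1$. Suppose that $z,z'\in C^{S\setminus\{s\}}$ agree in the finitely many coordinates constrained by these bricks. Then, for each $\xi\in C$, the points $(\xi,z)$ and $(\xi,z')$ lie in a common brick.

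In particular, $k_s(0^\infty,z)$ and $k_s(0^\infty,z')$ are fixed by the same $v_0$. This $v_0$ is not an identity map, because $k_s$ is injective on level-$M$ $s$-segments. So the two values are equal. Induction using (3) gives $k_s(w0^\infty,z)=k_s(w0^\infty,z')$ for every word $w$. By continuity, $k_s(\cdot,z)=k_s(\cdot,z')$.

So $k_s$ depends on only finitely many coordinates. By (b), it depends only on $x_s$ and the first $M$ digits of those coordinates. ∎

**Proof of Theorem D(b).** One implication is clear. For the other, we show that
$$\pi_{\mathbf 0}G\pi_{\mathbf 0}^{-1}=H. \tag{4}$$

Put $y=h(\mathbf 0)$ and $H_1=\pi_{\mathbf 0}G\pi_{\mathbf 0}^{-1}$. Every element of $G$ fixes $\mathbf 0$. By Lemma 5.4(c), $H_1$ is therefore exactly the group of twists of germs fixing $y$. In particular, $H_1\le H$. By symmetry, $H$ is conjugate to a subgroup of $G$.

Passing to a subgroup cannot decrease the number of orbits, so $H_1$ and $H$ have the same orbits. If $G$ acts freely, then so does $H$, and it follows that $H_1=H$.

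In the other case, the same counting argument shows that $H_1$ and $H$ commensurate the same subsets of $T$. An element $\gamma\in H$ is the twist of a germ fixing $y$ exactly when both of the following hold:

- $y_{\gamma t}$ and $y_t$ lie in the same $\mathcal V$-orbit for all $t$;
- $y_{\gamma t}=y_t$ for almost all $t$.

The first condition holds for every $\gamma\in H$, since $H$ and $H_1$ have the same orbits.

For the second, take a Schreier graph of $H_1$ on $T$ with respect to a finite generating set. It has finitely many components, and the function $t\mapsto y_t$ changes along only finitely many edges. So this function has finitely many level sets, and $H_1$ commensurates each of them. Hence $H$ does too, and the second condition holds for every $\gamma\in H$. This proves (4). ∎

## 6. Proof of Theorem D(a)

A map $\phi$ from $S$ to a $G$-set $\Omega$ is *almost equivariant* if, for each $g\in G$, we have $\phi(gs)=g\phi(s)$ for almost all $s$.

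**Lemma 6.1.** If $G$ has FW, then every almost equivariant map agrees at almost all points with an equivariant map $S_\infty\to\Omega$.

*Proof.* The graph of $\phi$ is a commensurated subset of $S\times\Omega$, so it differs by a finite set from an invariant subset. Almost all fibres of this subset over $S$ are singletons. By invariance, all its fibres over $S_\infty$ are singletons. Finally, $S\setminus S_\infty$ is finite. ∎

The second hypothesis of Theorem D(a) can be restated as follows:
$$\text{every finite }G_t\text{-invariant subset of }S_\infty\text{ is contained in }\{t\}. \tag{5}$$

View $\operatorname{Aut}(V)$ as the group of homeomorphisms of $C$ that normalize $\mathcal V$. A tuple $(f_O)\in\operatorname{Aut}(V)^{S/G}$ acts on $C^S$ by applying $f_O$ in every coordinate of the orbit $O$. The group $N$ acts by permuting coordinates. Both actions normalize the pseudogroup, so we obtain a homomorphism
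$$\Theta:\operatorname{Aut}(V)^{S/G}\rtimes N\to\operatorname{Out}(SV_G).$$

An element $(f_O)\nu$ is locally basic exactly when $\nu\in G$, $f_O\in V$ for every finite orbit, and $f_O=\mathrm{id}_C$ for every infinite orbit. The quotient by $\ker\Theta$ is therefore the group in the theorem.

It remains to prove that $\Theta$ is onto. Let $h$ induce an automorphism of $SV_G$, and use the notation of §5 with $T=S$ and $H=G$.

**Step 1: the whole permutation $\pi_x$ is locally constant in $x$.** Put
$$R(s)=\{t:\pi_x(t)\ne\pi_{x'}(t)\text{ for some }x,x'\text{ differing only in coordinate }s\}.$$
For $g\in G$, Lemma 5.4(c) gives $\pi_{gx}g=c_g(x)\pi_x$, where $c_g:C^S\to G$ is locally constant. The function $c_g$ depends on only finitely many coordinates. For $s$ outside these, $R(gs)=gR(s)$. By Lemma 6.1, $R$ agrees at almost all points with an equivariant map $R'$ from $S_\infty$ to the power set of $S$.

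For each $t$, the function $x\mapsto\pi_x(t)$ depends on only finitely many coordinates. So the set $\{s\in S_\infty:t\in R'(s)\}$ is finite. It is also $G_t$-invariant, so by (5) it is contained in $\{t\}$.

Thus $R(s)\subseteq\{s\}$ for almost all $s$. Two permutations cannot differ at exactly one point, so $R(s)$ is empty for almost all $s$. By continuity, $\pi_x$ depends on only finitely many coordinates of $x$. By Lemma 5.4(b), it depends only on their first $M$ digits. So it is locally constant.

By (4), $\pi_{\mathbf 0}\in N$. Replacing $h$ by $\pi_{\mathbf 0}^{-1}h$, we may assume that $\pi_{\mathbf 0}=1$. Lemma 5.4(c) then gives $\pi_x\in G$ on the dense orbit of $\mathbf 0$, and hence everywhere.

**Step 2: almost all coordinates in an orbit are treated alike.** Let $G$ act on the continuous maps $C^S\to C$ by $g\cdot k=k\circ g^{-1}$. By Lemma 5.4(c), the map $s\mapsto k_s$ is almost equivariant. Let $(k'_s)_{s\in S_\infty}$ be the equivariant family given by Lemma 6.1.

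Let $b$ be a prefix replacement in a single coordinate $t$. By Lemma 5.4(c), the set
$$\{s\in S_\infty:k'_s\circ b\ne k'_s|_{\operatorname{dom}b}\}$$
is finite. It is $G_t$-invariant, because $b$ commutes with $G_t$. By (5), it is contained in $\{t\}$.

So $k'_s$ is invariant under all prefix replacements in coordinates other than $s$. By minimality and continuity, it depends only on $x_s$. Equivariance now gives a continuous map $f_O:C\to C$ for each infinite orbit $O$ such that, for almost all $s\in O$,
$$h(x)_{\pi_x(s)}=f_O(x_s)\quad\text{for all }x. \tag{6}$$

The same argument for $h^{-1}$ gives maps $f'_O$. Since $\pi_x$ takes finitely many values, all in $G$, the maps $f_O$ and $f'_O$ are mutually inverse. Applying Lemma 5.4(c) to prefix replacements in a coordinate $s$ satisfying (6) gives $f_O\mathcal Vf_O^{-1}\subseteq\mathcal V$. The same holds for $f'_O$. Hence $f_O\in\operatorname{Aut}(V)$.

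**Step 3: the remaining coordinates.** Apply Lemma 5.4(d) to the finitely many coordinates not covered by (6). Together with Step 1, this gives a brick on which $h=g_0\circ f$, where $g_0\in G$ and $f=\prod_sf_s$ is a product map. Moreover, $f_s=f_O$ for almost all $s$ in each infinite orbit $O$.

The map $f$ is a chart in the class of $h$. Conjugating maps that act in a single coordinate shows that each $f_s$ is a chart of $\mathcal V$.

Given $g\in G$, choose a basic map $b$ with twist $g$ such that $fbf^{-1}$ is nonempty. This composite is locally basic, so $f_{gs}b_sf_s^{-1}$ is a nonempty element of $\mathcal V$ for every $s$. By Lemma 2.1, $[f_{gs}]=[f_s]$ in $\operatorname{Pic}(\mathcal V)=\operatorname{Out}(V)$.

So the class $[f_s]$ is constant on each orbit. On an infinite orbit $O$ it equals $[f_O]$. For each finite orbit $O$, choose $f_O\in\operatorname{Aut}(V)$ representing it.

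Let $\Delta$ be the homeomorphism of $C^S$ defined by the tuple $(f_O)$. All components of $f\Delta^{-1}$ lie in $\mathcal V$, and almost all equal $\mathrm{id}_C$. Hence $f\Delta^{-1}$ is locally basic. By Lemma 2.1, $h\sim f\sim\Delta$, so $h\Delta^{-1}\in SV_G$. Thus $\Theta$ is onto. ∎

**Examples.** If a countable Kazhdan group $G$ acts faithfully and $2$-transitively on an infinite set $S$, then
$$\operatorname{Out}(SV_G)\cong\operatorname{Aut}(V)\times N/G.$$
The same formula holds for $G=\mathrm{PSL}_n(\mathbb Z)$ acting on $S=\mathbb P^{n-1}(\mathbb Q)$, with $n\ge3$. Indeed, this action is transitive, and the transvections $v\mapsto v+mv_je_1$, for $j\ge2$ and $m\in\mathbb Z$, fix $[e_1]$ and give every other point an infinite orbit.

**Remark.** The map $\Theta$ can fail to be onto if either hypothesis of Theorem D(a) is dropped. Any homeomorphism representing an element of its image is locally a permutation composed with a product map, whose components agree at almost all coordinates of each orbit. The following homeomorphisms normalize $SV_G$ but are not of that form.

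- Let $G$ be generated by the shift and the finitary permutations of $S=\mathbb Z$, so that (5) holds. Apply a fixed nontrivial element of $V$ in every coordinate $s\ge0$.
- Let an infinite Kazhdan group $G$ act on $S=G\times\{1,2\}$, so that FW holds. Apply the baker's map simultaneously to all the coordinate pairs $\{g\}\times\{1,2\}$.
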